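\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Fac}{\mathcal{F}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\Cx}{\mathsf{C}}

\begin{document}
\title[Non-factors of morphic and automatic words]{Context-Free Grammars for the Non-Factors of\\ Morphic and Automatic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the finite words that do not occur in the Thue--Morse word form a context-free language, which answers a question of Rampersad. The same holds for every uniformly recurrent morphic word, and for every power-free word that is pure morphic or automatic.

For automatic words and for fixed points of growing morphisms we obtain an exact criterion: the non-factors form a context-free language if and only if the word is ultimately periodic or power-free.
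\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A morphism rewrites all letters of a word at once. A context-free grammar rewrites one symbol at a time, and it cannot keep two branches of a derivation at the same depth. For this reason the languages attached to an iterated morphism are seldom context-free. Their complements have a better chance, since a single error suffices to reject a word.

The classical result of this kind is due to Berstel~\cite{Berstel}: if an infinite word $x$ is generated by iterating a morphism, then the words that are not \emph{prefixes} of $x$ form a context-free language (see also \cite{Main,AFG}). An error in a prefix can be located by counting from the beginning of $x$. For \emph{factors} there is no such origin, and the neighbouring results are negative. Over three letters, neither the words that contain a square~\cite{RW} nor the words that contain an overlap~\cite{Rampersad} form a context-free language. In 2006 Rampersad~\cite{Rampersad} proved that the non-factors of the Thue--Morse word, and of its generalizations to $k$ letters, have no unambiguous context-free grammar. He asked whether these languages are context-free at all.

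In this paper we show that they are. The answer does not depend on special features of the Thue--Morse word: for the main classes of morphic words it is enough that the exponents of repetitions are bounded.

\subsection{Example: the Thue--Morse word}\label{sec:example}

Let $\mathbf t=0110100110010110\cdots$ be the fixed point of $\mu\colon 0\mapsto 01$, $1\mapsto 10$. The obvious grammar
\[
X_0\to 0\mid X_0X_1,\qquad X_1\to 1\mid X_1X_0
\]
derives all words $\mu^n(0)$ from $X_0$. By mixing depths it also derives other factors of $\mathbf t$, such as $011$. This can be repaired by cutting \emph{inside} the images of letters.

The factors $00$ and $11$ occur in $\mathbf t$ only at odd positions (we count from $0$), and every factor of length $5$ contains one of them, as well as both letters. Hence:
\begin{itemize}
\item all occurrences of a factor of length at least $5$ have the same parity;
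\item if $w$ contains both letters, then $\mu(w)$ can occur only at even positions, and if it occurs then so does $w$.
\end{itemize}
For every factor $u$ of length $5$ or $7$ we write $\mu(u)=u'u''$ with $|u'|=|u''|$ and introduce the rules
\begin{equation}\label{eq:TM}
X_u\to u\mid X_{u'}X_{u''}.
\end{equation}
Clearly $X_u$ derives all words $\mu^n(u)$. We claim that it derives no other factor of $\mathbf t$. By induction, a factor obtained from the second rule has the form $\mu^i(u')\mu^j(u'')$. If $i<j$, then $u'\mu^{j-i}(u'')$ is a factor, and in each of its occurrences $u'$ starts at an odd position. But $u'$ starts at an even position in the occurrences of $\mu(u)$. If $i>j$, then $\mu^{i-j}(u')u''$ is a factor, and we get the same contradiction for $u''$. So $i=j$, which proves the claim.

The same argument shows that the factors of $\mathbf t$ derived by
\[
Y\to X_{01101}X_{0010110}\mid X_{10010}X_{1101001}
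\]
are exactly the words $\mu^n(010)$ and $\mu^n(101)$ with $n\ge2$.

A word is \emph{minimal forbidden} if it is not a factor but all its proper factors are. For $\mathbf t$ these words are known~\cite{Shur}. They are $000$, $111$ and the words $a\mu^n(v)b$ with $n\ge 0$ and $v\in\{010,101\}$, where the letters $a,b$ are equal for even $n$ and different for odd $n$. Since $|\mu^n(v)|=3\cdot2^n$, the parity of $n$ can be read from the length modulo $9$. Thus the context-free language
\[
\{awb : w\in L(Y),\ \ |w|\equiv3 \bmod 9 \text{ if } a=b,\ \ |w|\equiv 6\bmod 9 \text{ if } a\ne b\}
\]
contains no factor of $\mathbf t$, and it contains all minimal forbidden words of length greater than $8$. If we add the shorter ones and allow arbitrary words on both sides, we obtain precisely the non-factors of $\mathbf t$.

Note that the grammar \eqref{eq:TM} does not prevent derivations of mixed depth. It only ensures that they produce words that we want to generate anyway.

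\subsection{Morphic words and their presentations}

Let $x=x_0x_1\cdots$ be an infinite word over a finite alphabet $\Sigma$. We write $x[s,t)=x_s\cdots x_{t-1}$. We denote by $\Fac(x)$ the set of finite factors of $x$, by $\Cx_x(n)$ the number of factors of length $n$, and by
\[
\Non(x)=\Sigma^*\setminus\Fac(x)
\]
the set of non-factors. The word $x$ is \emph{uniformly recurrent} if every factor occurs infinitely often and with bounded gaps. It is \emph{power-free} if there is an integer $E\ge2$ such that no $E$-th power of a non-empty word is a factor. In this case a factor with period $q$ has length less than $Eq$. In particular, two occurrences of a word of length $\ell$ are more than $\ell/E$ apart.

A letter $a$ is \emph{growing} for a morphism $\tau$ if $|\tau^n(a)|$ is unbounded, and $\tau$ is \emph{growing} if all letters are. If $a$ is growing and $\tau(a)$ begins with $a$, then the fixed point $\lim_n\tau^n(a)$ is called \emph{pure morphic}. Its images under letter-to-letter maps are called \emph{morphic}. They are called \emph{automatic} if all words $\tau(c)$ have the same length $k\ge2$. We refer to~\cite{AS} for background.

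\begin{definition}\label{def:pres}
A \emph{presentation} of $x$ consists of an infinite word $y$, in which every letter of its finite alphabet $A$ occurs, and of morphisms $\sigma\colon A^*\to A^*$ and $\varphi\colon A^*\to\Sigma^*$ such that
\[
\sigma(y)=y,\qquad \varphi(y)=x,\qquad |\sigma(a)|\ge2,\quad |\varphi(a)|\ge1\qquad(a\in A).
\]
It is \emph{uniform} if $|\sigma(a)|=k$ and $|\varphi(a)|=1$ for all $a\in A$.

For $\theta\in\{\sigma,\varphi\}$ the word $\theta(y)$ is the product of the \emph{blocks} $\theta(y_j)$, and we give the $o$-th position of the block $\theta(y_j)$ the \emph{label} $(y_j,o)$. The presentation is \emph{recognizable} if there is $R\ge1$ such that, for both choices of $\theta$, the label of every position $s\ge R$ is determined by the word $\theta(y)[s-R,s+R+1)$.
\end{definition}

Recognizability goes back to Moss\'e~\cite{Mosse}. It is the standard tool for describing bispecial factors, and hence minimal forbidden words. Cassaigne~\cite{Cassaigne} and Klouda~\cite{Klouda} showed for large classes of fixed points that the bispecial factors arise from finitely many of them by iteration. Section~\ref{sec:rec} is a version of their argument, adapted to the presence of~$\varphi$.

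Such a description does not yet give a grammar, because the iterated words have exponentially growing lengths. Our main contribution is to show that each family of iterated words can be enlarged to a context-free language without adding any factor of $x$. The parity argument of Section~\ref{sec:example} is replaced by a counting argument, which shows that most places are suitable for cutting.

Our results do not cover all morphic words. In particular, we leave open the case of power-free morphic words that are neither pure morphic, nor automatic, nor uniformly recurrent.

\section{Results}

Our first result gives three sufficient conditions.

\begin{theorem}\label{Th1}
The language $\Non(x)$ is context-free in each of the following cases:
\begin{enumerate}
\item[(i)] $x$ is morphic and uniformly recurrent;
\item[(ii)] $x$ is pure morphic and power-free;
\item[(iii)] $x$ is automatic and power-free.
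\end{enumerate}
\end{theorem}

Case (i) contains the fixed points of all primitive morphisms and their codings, for example the Fibonacci, Tribonacci and Rudin--Shapiro words. It also contains the generalized Thue--Morse words $\mathbf t_k$, $k\ge2$, whose $n$-th letter is the binary digit sum of $n$ modulo $k$. Together with Rampersad's theorem~\cite{Rampersad}, this shows that $\Non(\mathbf t_k)$ is an inherently ambiguous context-free language.

In contrast to Berstel's theorem on prefixes, some hypothesis is needed. For two classes of words we can say exactly which one.

\begin{theorem}\label{Th2}
Suppose that $x$ is automatic or a fixed point of a growing morphism. Then $\Non(x)$ is context-free if and only if $x$ is ultimately periodic or power-free.
\end{theorem}

For example, the non-factors of the Cantor word, generated by $1\mapsto101$, $0\mapsto000$, do not form a context-free language.

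\subsection*{Plan of the proofs}

The proof of Theorem~\ref{Th1} has three steps, all of which are visible in Section~\ref{sec:example}.
\begin{enumerate}
\item We choose a uniform or recognizable presentation and show that every long factor of $y$ has a \emph{rigid cut}. This is a place such that a non-factor appears whenever its two sides are expanded to sufficiently different depths.
\item By cutting only at such places we build a grammar for one \emph{orbit}, that is, one family of iterated words. The grammar generates the whole orbit, and everything else it generates is a non-factor.
\item We show that the minimal forbidden words form finitely many orbits, up to a finite set.
\end{enumerate}
The first two steps are carried out in Section~\ref{sec:one}. Section~\ref{sec:several} contains the third step and the proof of Theorem~\ref{Th2}, which rests on Parikh's theorem.

\section{One orbit}\label{sec:one}

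For a presentation $(y,\sigma,\varphi)$ we put $h_i=\varphi\circ\sigma^i$, so that $x=h_i(y)$ for all $i\ge0$.

\subsection{Choice of a presentation}

We use the following known results.
\begin{enumerate}
\item[(K1)] For every presentation, $\Cx_y(n)$ and hence $\Cx_x(n)$ are $O(n\log n)$. For a uniform presentation they are $O(n)$. See~\cite{ELR}.
\item[(K2)] Let $x$ have a uniform presentation with $|\sigma(a)|=k$. If a subset of $\mathbb N^d$ is defined by a first-order formula that uses addition, order and the letters of $x$, then the base-$k$ expansions of its elements form a regular language. See~\cite{BHMV,CRS}.
\item[(K3)] Let $\sigma$ be non-erasing, and let $X_\sigma$ be the set of two-sided sequences all of whose factors occur in words $\sigma^n(a)$. Then a non-periodic two-sided sequence can be written in at most one way as the shift by $o$ of $\sigma(z)$, with $z\in X_\sigma$ and $0\le o<|\sigma(z_0)|$. See~\cite{BSTY}, which extends \cite{Mosse,BKM}.
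\item[(K4)] Let $x$ be morphic and uniformly recurrent. For a non-empty prefix $u$, cut $x$ before every occurrence of $u$ and number the distinct pieces in order of first appearance. The resulting sequence of numbers is the \emph{derived sequence} for $u$. Then $x$ has only finitely many derived sequences~\cite{Durand}. Moreover, $x$ is periodic or power-free~\cite{Durand,DHS}.
\item[(K5)] A fixed point of a growing morphism that is not power-free contains all powers of some non-empty word. See~\cite{ER}.
\end{enumerate}

The constructions in the next lemma are standard. They come from Durand's return words~\cite{Durand} and from Pansiot's treatment of non-growing letters~\cite{Pansiot} (see also~\cite{ER}).

\begin{lemma}\label{le:pres}
Let $x$ be power-free and satisfy one of the conditions of Theorem~\ref{Th1}. Then $x$ has a uniform or a recognizable presentation.
\end{lemma}

\begin{proof}
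An automatic word has a uniform presentation by definition.

In any presentation of $x$ the word $y$ is power-free, and this implies the condition of Definition~\ref{def:pres} for $\theta=\sigma$. Indeed, suppose that for every $R$ there are two positions $\ge R$ with equal windows of radius $R$ and different labels. We centre $y$ at the two corresponding letters and pass to a subsequence along which the labels are constant and the centred words converge. The limits lie in $X_\sigma$ and give two different representations of one two-sided sequence. This sequence is power-free, which contradicts (K3). So it remains to find a presentation in which $\varphi$ satisfies the condition.

Suppose that $x$ is morphic and uniformly recurrent. By (K4), infinitely many prefixes have the same derived sequence $y$. Let $u$ be one of them, and let $\varphi$ map each number to its piece. The label of a position can be read from the nearest occurrences of $u$ on both sides, and these are at bounded distance. Now take a longer prefix $u'$ with derived sequence $y$. Its pieces are longer than $|u'|/E$, so we may assume that they are longer than all pieces for $u$. Each piece for $u'$ is a product of pieces for $u$. This factorization depends only on the piece, since the piece is always followed by $u$. It defines a morphism $\sigma$ with $\sigma(y)=y$ and $|\sigma(a)|\ge2$.

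Finally suppose that $x=\lim_n\tau^n(a)$. The image of a letter contains a growing letter if and only if the letter itself is growing. For a non-growing letter $c$ the sequence $\tau^n(c)$ is ultimately periodic. Since $x$ is not ultimately periodic, $\tau(a)$ contains at least two growing letters, and $x$ contains infinitely many.

Call an occurrence of $gwg'$ a \emph{gap} if $g$ and $g'$ are consecutive growing letters of $x$. We show that gaps have bounded length. A gap of $x=\tau(x)$ either lies inside the image of one letter, or it lies in the image of an earlier gap $g_0w_0g_0'$. In the second case $w=s\tau(w_0)p$, where $g$ and $s$ depend only on $g_0$, and $p$ and $g'$ depend only on $g_0'$. Going back $n$ times to a gap of the first kind, with inner word $\tilde w$, we get
\[
w=s_n\tau(s_{n-1})\cdots\tau^{n-1}(s_1)\,\tau^n(\tilde w)\,\tau^{n-1}(p_1)\cdots\tau(p_{n-1})p_n .
\]
There are finitely many possibilities for $\tilde w$ and for the sequences $(s_j)$, $(p_j)$. These sequences are ultimately periodic, and all letters involved are non-growing. So $w$ is a product of boundedly many powers of words of bounded length. Since $x$ is power-free, $|w|$ is bounded.

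Let $y$ be the sequence of gaps, each written as one letter $[gwg']$, and put $\varphi([gwg'])=gw$. Labels can be read from the nearest growing letters. Let $\sigma_0([gwg'])$ list the gaps of $\tau(gwg')$ that start in $\tau(g)$. Then $\sigma_0(y)=y$. The length of $\sigma_0^n([gwg'])$ is the number of growing letters in $\tau^n(g)$, which is non-decreasing and unbounded. So we can take for $\sigma$ a power of $\sigma_0$.
\end{proof}

From here until the end of Section~\ref{sec:rec} we assume that $x$, and hence $y$, contains no $E$-th power, and we fix a uniform or recognizable presentation.

In the recognizable case let $M$ be the largest length of a word $\sigma(a)$ or $\varphi(a)$. For $|u|>2R$ let $u^\circ$ denote $u$ without its first $R$ and its last $R$ letters.

\begin{lemma}\label{le:sync}
Let the presentation be recognizable, and let $u,v\in\Fac(y)$ be longer than $2R$.
\begin{enumerate}
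\item[(a)] In every occurrence of $\varphi(u)$ in $x$, the central part $\varphi(u^\circ)$ is the image of an occurrence of $u^\circ$ in $y$. The same holds for the central part $\sigma(u^\circ)$ in every occurrence of $\sigma(u)^\circ$ in $y=\sigma(y)$.
\item[(b)] If $h_i(uv)\in\Fac(x)$ for some $i\ge0$, then $u^\circ\gamma v^\circ\in\Fac(y)$ for some word $\gamma$ with $|\gamma|\le2RM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every position of the central part has at least $R$ letters of $\varphi(u)$, respectively of $\sigma(u)^\circ$, on each side. So it has the same label in all occurrences. One of these occurrences comes from an occurrence of $u$ in $y$.

(b) For $i=0$ we apply (a) to $u$ and to $v$. Between $\varphi(u^\circ)$ and $\varphi(v^\circ)$ there are at most $2RM$ letters, and hence at most $2RM$ blocks.

For $i>0$ the induction hypothesis, applied to $\sigma(u)$ and $\sigma(v)$, gives $\sigma(u)^\circ\gamma\,\sigma(v)^\circ\in\Fac(y)$ with $|\gamma|\le2RM$. We apply (a) again. Between $\sigma(u^\circ)$ and $\sigma(v^\circ)$ there are at most $4RM$ letters, and hence at most $2RM$ blocks.
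\end{proof}

\subsection{Rigid cuts}

We first show that a fixed word can follow only a few out of many neighbouring windows.

\begin{lemma}\label{le:count}
Let $w$ be an infinite word without $E$-th powers, let $g$ be a morphism that maps all letters to words of the same length $m\ge1$, and let $D$ be a positive multiple of $3E$. Let $z$ and $p$ be words with $g(z)\in\Fac(w)$ and $|p|\ge D$. Suppose that $J\subseteq\{D,\dots,|z|\}$ has diameter at most $D/(3E)$ and that
\[
g\bigl(z[j-D,j)\,p\bigr)\in\Fac(w)\qquad(j\in J).
\]
Then $|J|\le 3E\,\Cx_w(Dm)/(Dm)$. The mirror statement, for the words $g(p\,z[j,j+D))$, holds as well.
\end{lemma}

\begin{proof}
Put $q=Dm/(3E)$. For $j\in J$ and $0\le o<q$ let $W(j,o)$ consist of the last $Eq+o$ letters of $g(z[j-D,j))$, followed by the first $2Eq-o$ letters of $g(p)$. This is a factor of $w$ of length $Dm$. It suffices to show that these $q|J|$ words are distinct.

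Suppose that $W(j,o)=W(j',o')$. If $o<o'$, then the prefix of $g(p)$ of length $2Eq-o>Eq$ has period $o'-o<q$, which is impossible. So $o=o'$. If now $j<j'$, then the $Eq$ letters of $g(z)$ before position $jm$ agree with the $Eq$ letters before position $j'm$. Hence $g(z)$ has a factor of length greater than $Eq$ with period $(j'-j)m\le q$, which is again impossible.

The mirror statement is proved in the same way.
\end{proof}

\begin{lemma}\label{le:rigid}
There are integers $K,H\ge1$ such that for every $e\ge K$ there is a set $\Gamma_e$ of pairs of non-empty words over $A$ with the following properties.
\begin{enumerate}
\item[(a)] If $(u,v)\in\Gamma_e$, $i\in e+K\mathbb N$, $t\ge K$ and $c\in A$, then
\[
h_i\bigl(u\,\sigma^t(c)\bigr)\notin\Fac(x)\qquad\text{and}\qquad h_i\bigl(\sigma^t(c)\,v\bigr)\notin\Fac(x).
\]
\item[(b)] Every factor of $y$ of length $H$ contains a word $uv$ with $(u,v)\in\Gamma_e$.
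\end{enumerate}
\end{lemma}

We call the pairs in $\Gamma_e$ \emph{rigid cuts}.

\begin{proof}
Let $D$ be a large multiple of $3E$. Put $L=D$ in the uniform case and $L=D+2R$ in the recognizable case, and put $H=2L+D/(3E)$. Choose $K_0$ with $2^{K_0}\ge L$, and let $p_c$ and $s_c$ be the prefix and the suffix of length $L$ of $\sigma^{K_0}(c)$. For $t\ge K_0$, every word $\sigma^t(c)$ begins with some $p_{c'}$ and ends with some $s_{c''}$. So (a) holds as soon as $K\ge K_0$ and
\begin{equation}\label{eq:rigid}
h_i(up_c)\notin\Fac(x),\qquad h_i(s_cv)\notin\Fac(x)\qquad(c\in A)
\end{equation}
for the values of $i$ in question. A factor $z$ of $y$ of length $H$ offers more than $D/(3E)$ candidates
\[
(u_j,v_j)=\bigl(z[j-L,j),\,z[j,j+L)\bigr),\qquad L\le j\le L+D/(3E).
\]

\emph{Recognizable case.} Put $K=K_0$. For every $e$ let $\Gamma_e$ be the set of pairs of factors $u,v$ of $y$ of length $L$ such that none of the words
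\[
u^\circ\gamma p_c^\circ,\qquad s_c^\circ\gamma v^\circ\qquad(c\in A,\ |\gamma|\le2RM)
\]
is a factor of $y$. By Lemma~\ref{le:sync}(b), these pairs satisfy \eqref{eq:rigid} for all $i$.

For fixed $c$ and $\gamma$ we apply Lemma~\ref{le:count} with $w=y$, with the identity for $g$, and with $p=\gamma p_c^\circ$ or, in the mirror version, $p=s_c^\circ\gamma$. Note that $u_j^\circ$ and $v_j^\circ$ have length $D$. By (K1), only $O(\log D)$ values of $j$ are excluded. The number of choices of $c$ and $\gamma$ does not depend on $D$. Hence (b) holds for large $D$.

\emph{Uniform case.} For fixed $i$ and $c$ we apply Lemma~\ref{le:count} with $w=x$, $g=h_i$ and $p=p_c$ or $p=s_c$. By (K1), the number of $j$ for which $(u_j,v_j)$ violates \eqref{eq:rigid} is bounded independently of $i$, $z$ and $D$. We fix $D$ so large that, for every $i$ and $z$, some candidate satisfies \eqref{eq:rigid}.

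It remains to control the dependence on $i$. Let $c_1\cdots c_d$ be any word over $A$, and choose positions $n_j$ with $y_{n_j}=c_j$. Then $h_i(c_1\cdots c_d)$ is the product of the words $x[n_jq,(n_j+1)q)$ for $q=k^i$. The set of all $q$ for which this product occurs in $x$ is first-order definable. By (K2), the set of $i$ with $h_i(c_1\cdots c_d)\in\Fac(x)$ is therefore ultimately periodic. Choose $K\ge K_0$ to be a common period of these sets for all words of length $2L$, larger than all their preperiods. Then we can take for $\Gamma_e$ the set of pairs in $A^L\times A^L$ that satisfy \eqref{eq:rigid} for $i=e$.
\end{proof}

\subsection{A finite grammar}

\begin{definition}
An \emph{orbit} is a set of the form
\[
O=\{P'\,h_e(T^n(z))\,S' : n\ge0\},\qquad T(w)=P\,\sigma^r(w)\,S,
\]
where $e\ge0$, $r\ge1$, $P,S\in A^*$ and $P',S'\in\Sigma^*$, and where $z$ is a non-empty word such that $T^n(z)\in\Fac(y)$ for all $n\ge0$.
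\end{definition}

The words $P'$ and $S'$ are arbitrary, so the elements of $O$ need not be factors of $x$.

\begin{lemma}\label{le:grammar}
For every orbit $O$ there is a context-free language $C$ with
\[
O\subseteq C\subseteq O\cup\Non(x).
\]
\end{lemma}

\begin{proof}
The assertion is true for finite sets and is preserved by finite unions. By splitting $O$ according to $n$ modulo $K$ we may assume that $K$ divides $r$. Since
\[
h_e(T^{n+1}(z))=h_e(P)\,h_{e+r}(T^n(z))\,h_e(S),
\]
we may also assume that $e\ge K$. Finally, if $C$ works for $O$, then $P'CS'$ works for $P'OS'$. So we may assume that $P'$ and $S'$ are empty.

For $\alpha,\beta\in\{0,1\}$ put $T_{\alpha\beta}(w)=P^\alpha\sigma^r(w)S^\beta$. Then
\begin{equation}\label{eq:iterate}
T_{\alpha\beta}^n(w)=\bigl(P\,\sigma^r(P)\cdots\sigma^{(n-1)r}(P)\bigr)^\alpha\,\sigma^{nr}(w)\,\bigl(\sigma^{(n-1)r}(S)\cdots\sigma^r(S)\,S\bigr)^\beta .
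\end{equation}
The nonterminals are the triples $X=(\alpha,w,\beta)$ such that $1\le|w|\le\max(|z|,2H)$ and $T_{\alpha\beta}^n(w)\in\Fac(y)$ for all $n\ge0$. The start symbol is $(1,z,1)$. We write
\[
[X]_n=h_e\bigl(T_{\alpha\beta}^n(w)\bigr).
\]

Given $X$, we divide $T_{\alpha\beta}(w)$ into segments of length $H$ and a shorter remainder. In each full segment we choose, by Lemma~\ref{le:rigid}(b), an occurrence of a word $uv$ with $(u,v)\in\Gamma_e$, and we cut between $u$ and $v$. This gives
\[
T_{\alpha\beta}(w)=w_1\cdots w_d,\qquad d\ge1,\quad 1\le|w_j|\le2H.
\]
For every $j<d$ there is a rigid cut $(u,v)$ such that $w_j$ ends with $u$ and $w_{j+1}$ begins with $v$. Put $X_j=(\alpha_j,w_j,\beta_j)$, where $\alpha_1=\alpha$, $\beta_d=\beta$, and all other $\alpha_j$ and $\beta_j$ are $0$. By \eqref{eq:iterate}, the word $T_{\alpha\beta}^{n+1}(w)$ is the product of the words $T^n_{\alpha_j\beta_j}(w_j)$. So the $X_j$ are nonterminals, and
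\begin{equation}\label{eq:step}
[X]_{n+1}=[X_1]_n\cdots[X_d]_n\qquad(n\ge0).
\end{equation}
We take the rules
\[
X\to h_e(w)\mid X_1\cdots X_d
\]
and let $C$ be the generated language. By \eqref{eq:step}, $X$ derives all words $[X]_n$. Hence $O\subseteq C$.

For the second inclusion we show, by induction on the derivation, that every $f\in\Fac(x)$ derived from $X$ equals $[X]_n$ for some $n$. The first rule gives $[X]_0$. If the second rule is used, then the words derived from the $X_j$ are factors of $x$, too, and so
\[
f=[X_1]_{n_1}\cdots[X_d]_{n_d}.
\]
Let $j<d$, and let $(u,v)$ be the rigid cut between $w_j$ and $w_{j+1}$. Since $\beta_j=\alpha_{j+1}=0$, the word $f$ contains
\[
h_{e+rn_j}(u)\,h_{e+rn_{j+1}}(v).
\]
If $n_j<n_{j+1}$, this word begins with $h_i(u\,\sigma^t(c))$, where $i=e+rn_j$, $t=r(n_{j+1}-n_j)\ge K$ and $c$ is the first letter of $v$. This contradicts Lemma~\ref{le:rigid}(a). The case $n_j>n_{j+1}$ is symmetric. Thus all $n_j$ are equal, and \eqref{eq:step} gives $f=[X]_{n_1+1}$.
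\end{proof}

\section{Several orbits}\label{sec:several}

We now turn to the whole set of minimal forbidden words.

\begin{lemma}\label{le:orbits}
The set of minimal forbidden words of $x$ is the union of a finite set and of finitely many orbits.
\end{lemma}

The proof is different for the two kinds of presentation, but both cases use the following two observations.

First, suppose that non-empty words $z_n\in\Fac(y)$ and words $f_n\in\Sigma^*$ satisfy
\begin{equation}\label{eq:periodic}
z_{n+1}=P_n\,\sigma^r(z_n)\,S_n,\qquad f_n=P_n'\,h_e(z_n)\,S_n',
\end{equation}
where the sequences $P_n$, $S_n$, $P_n'$, $S_n'$ are ultimately periodic. If $I\subseteq\mathbb N$ is ultimately periodic, then $\{f_n:n\in I\}$ is the union of a finite set and of finitely many orbits. To see this, split the large $n$ into residue classes modulo a common period.

Second, define a \emph{match} as a pair of occurrences, at different positions, of the same non-empty word. A match is \emph{maximal} if it cannot be extended to the left or to the right. In a power-free word every match extends to a unique maximal one. Let $avb$ be minimal forbidden, where $a,b$ are letters and $v$ is non-empty. Then any occurrence of $av$ and any occurrence of $vb$ give a maximal match with word $v$, because the first copy of $v$ is not followed by $b$ and the second is not preceded by $a$.

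\subsection{Proof of Lemma~\ref{le:orbits} for uniform presentations}

Fix a letter $b$. To each minimal forbidden word $avb$ with non-empty $v$ we attach the pair $(s,t)$ such that $x[s,t)$ is the first occurrence of $av$. The set of these pairs is first-order definable. We write each pair in base $k$, most significant digit first, with $s$ padded to the length of $t$. By (K2) this gives a regular language $Z$.

We claim that $Z$ has a bounded number of words of each length $n$. A factor of length $\ell\ge1$ lies in $h_i(cc')$ for some $cc'\in\Fac(y)$, where $\ell\le k^i<k\ell$. So it occurs in the prefix of $x$ of length $\kappa\ell$, for a constant $\kappa\ge1$. Now let $k^{n-1}\le t<k^n$. Then $|av|\ge k^{n-1}/\kappa$, and both $av$ and $vb$ occur in the prefix of length $\kappa k^n$. Thus $v$ is the word of a maximal match in this prefix.

Put $q=\lfloor k^{n-1}/(3\kappa)\rfloor$. For large $n$ we have $q\ge1$ and $|v|\ge2q$, so the first copy of $v$ covers an interval $[jq,(j+1)q)$. There are $O(1)$ choices for $j$. There are also $O(1)$ choices for the corresponding interval in the second copy, because the occurrences of a word of length $q$ are more than $q/E$ apart. These two intervals determine the maximal match, and hence $v$. This proves the claim.

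A regular language with boundedly many words of each length is a finite union of sets $\alpha\beta^*\gamma$, see~\cite{PS,Shallit}. Consider such a set with $r=|\beta|\ge1$, and put $e=|\gamma|$. Let $(s_n,t_n)$, $(s',t')$ and $(s'',t'')$ be the pairs represented by $\alpha\beta^n$, $\beta$ and $\gamma$. Let $f_n$ be the minimal forbidden word that belongs to $\alpha\beta^n\gamma$. The $f_n$ are distinct, so $t_n-s_n\to\infty$. After discarding finitely many $n$, the words $z_n=y[s_n+1,t_n)$ are non-empty.

We have $s_{n+1}=k^rs_n+s'$ and $t_{n+1}=k^rt_n+t'$. Therefore \eqref{eq:periodic} holds with
\begin{align*}
P_n&=\sigma^r(y_{s_n})[s'+1,k^r), & S_n&=\sigma^r(y_{t_n})[0,t'),\\
P_n'&=h_e(y_{s_n})[s'',k^e), & S_n'&=h_e(y_{t_n})[0,t'')\,b.
\end{align*}
The letter $y_{s_{n+1}}$ is the letter at position $s'$ of $\sigma^r(y_{s_n})$, and similarly for $t_n$. So these four sequences are ultimately periodic, and the lemma follows. \qed

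\subsection{Proof of Lemma~\ref{le:orbits} for recognizable presentations}\label{sec:rec}

We first describe the maximal matches, and then select those that give minimal forbidden words.

Let $\pi$ be a maximal match of $y$ whose word $z$ is longer than $2R$, and let $\theta\in\{\sigma,\varphi\}$. The image of $\pi$ is a match of $\theta(y)$. We denote its maximal extension by $\theta_*\pi$, and the word of $\theta_*\pi$ by $P\theta(z)S$. Then $|S|\le R$. Otherwise the two positions just after the copies of $\theta(z)$ would have the same label, and $\pi$ could be extended. Similarly $|P|\le R$.

Conversely, every sufficiently long maximal match of $\theta(y)$ has the form $\theta_*\pi$. Indeed, corresponding positions at distance at least $R$ from both ends have equal labels. So the match contains the image of a match of $y$ of length greater than $2R$, and we take for $\pi$ the maximal extension of the latter. The operation $\sigma_*$ at least doubles the length. Hence every sufficiently long maximal match of $x$ has the form
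\[
\varphi_*\sigma_*^n\pi_0,
\]
where $n\ge0$ and the length of $\pi_0$ is greater than $2R$ and bounded by a constant.

The \emph{context} of a match consists, for both occurrences, of the $R+1$ following letters and the $R+1$ preceding letters (or all preceding letters, if there are fewer). Since $|P|,|S|\le R$, the context of $\pi$ determines $P$ and $S$. It also determines the context of $\sigma_*\pi$, because $\sigma$ maps $R+1$ letters to at least $2R+2$ letters. So the contexts of the matches $\sigma_*^n\pi_0$ are ultimately periodic in $n$.

There are finitely many possibilities for the word and the context of $\pi_0$, and for the first and last letter of a minimal forbidden word. Consequently all but finitely many minimal forbidden words belong to one of finitely many sequences $(f_n)$ of the form \eqref{eq:periodic}, with $r=1$, $e=0$, $|z_n|>2R$ and $|P_n|,|S_n|\le R$.

It remains to show that the set of $n$ for which $f_n$ is minimal forbidden is ultimately periodic. This property says that $f_n$ is not a factor, but becomes one when its first or its last letter is removed. We may assume that these two letters belong to $P'_n$ and $S'_n$. So it suffices to prove that, for fixed $U,V\in\Sigma^*$, the set
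\begin{equation}\label{eq:UV}
\{n : U\varphi(z_n)V\in\Fac(x)\}
\end{equation}
is ultimately periodic.

Put $B=|U|+|V|+RM$. Let $z=\lambda z^\circ\rho$ be a factor of $y$ that is longer than $2R$, where $|\lambda|=|\rho|=R$. Its \emph{type} consists of $\lambda$, $\rho$ and the set
\[
\mathcal E(z)=\{(\alpha,\beta) : |\alpha|,|\beta|\le B,\ \alpha z^\circ\beta\in\Fac(y)\}.
\]
There are finitely many types. By Lemma~\ref{le:sync}(a), the word $U\varphi(z)V$ is a factor of $x$ if and only if there is $(\alpha,\beta)\in\mathcal E(z)$ such that $U\varphi(\lambda)$ is a suffix of $\varphi(\alpha)$ and $\varphi(\rho)V$ is a prefix of $\varphi(\beta)$. This depends only on the type of $z$.

Next let $\tilde z=P\sigma(z)S$ be a factor of $y$ with $|P|,|S|\le R$. Then $\tilde z^\circ$ contains $\sigma(z)^\circ$, and
\[
\tilde z^\circ=\lambda'\sigma(z^\circ)\rho',\qquad|\lambda'|,|\rho'|\le RM.
\]
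The words $\lambda'$, $\rho'$ and the first and last $R$ letters of $\tilde z$ are determined by $P$, $S$, $\lambda$ and $\rho$. Let $|\tilde\alpha|,|\tilde\beta|\le B$. By Lemma~\ref{le:sync}(a), we have $(\tilde\alpha,\tilde\beta)\in\mathcal E(\tilde z)$ if and only if there is a factor $\alpha z^\circ\beta$ of $y$ such that $\tilde\alpha\lambda'$ is a suffix of $\sigma(\alpha)$ and $\rho'\tilde\beta$ is a prefix of $\sigma(\beta)$. Here we can take
\[
|\alpha|,|\beta|\le\lceil(B+RM)/2\rceil\le B.
\]
So the type of $z_{n+1}$ is determined by the type of $z_n$ and by $(P_n,S_n)$. The sequence of types is therefore ultimately periodic, and so is the set \eqref{eq:UV}. \qed

\subsection{Proof of Theorem~\ref{Th1}}

If $x$ is ultimately periodic, then $\Fac(x)$ and $\Non(x)$ are regular. Otherwise $x$ is power-free, by assumption or by (K4), and Lemma~\ref{le:pres} provides a uniform or recognizable presentation.

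By Lemma~\ref{le:orbits}, the set of minimal forbidden words is $W\cup O_1\cup\dots\cup O_d$, with a finite set $W$ and orbits $O_j\subseteq\Non(x)$. By Lemma~\ref{le:grammar} there are context-free languages $C_j$ with $O_j\subseteq C_j\subseteq\Non(x)$. Every non-factor contains a minimal forbidden word, and every word that contains a non-factor is itself a non-factor. Hence
\[
\Non(x)=\Sigma^*\,(W\cup C_1\cup\dots\cup C_d)\,\Sigma^*,
\]
and this language is context-free. \qed

\subsection{Proof of Theorem~\ref{Th2}}

A fixed point of a growing morphism is pure morphic. So the condition is sufficient, by Theorem~\ref{Th1} and because $\Non(x)$ is regular for ultimately periodic $x$. For its necessity we use two lemmas. The first is the analogue of (K5) for automatic words.

\begin{lemma}\label{le:powers}
An automatic word $x$ that is not power-free contains all powers of some non-empty word.
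\end{lemma}

\begin{proof}
Take a uniform presentation. For each $i$ the equality $h_i(a)=h_i(b)$ defines an equivalence relation on $A$. Choose $i_0$ such that each of these relations already occurs for some $i\le i_0$.

Let $N$ be large, and let $f$ be a factor of $x$ with some period $q$ and length at least $Nq$. Choose $i$ with $q\le k^i<kq$. Then $f$ contains $h_i(w)$ for a factor $w$ of $y$ with $|w|\ge N/k-2$. Two of the first $|A|+1$ letters of $w$ are equal, say at distance $d\le|A|$. So $f$ has two equal factors of length $q$ at distance $dk^i$, and therefore $f$ has period $dk^i$. It follows that $h_i(w_j)=h_i(w_{j+d})$ whenever both letters exist.

The same equalities hold for some $i'\le i_0$ in place of $i$. Thus $h_{i'}(w)$ is a factor of $x$ of length at least $N/k-2$ that has a period at most $|A|k^{i_0}$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{le:notCF}
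Suppose that $x$ is not ultimately periodic, that it contains all powers of a non-empty word $u$, and that $\Cx_x(n)=o(n^2)$. Then $\Non(x)$ is not context-free.
\end{lemma}

\begin{proof}
Put $q=|u|$, and call a maximal interval of period $q$ and length at least $q$ a \emph{run}. Two different runs overlap in fewer than $q$ positions. The runs of $x$ are finite, and those that contain powers of $u$ have unbounded lengths. By the pigeonhole principle there are letters $a,b$, a proper suffix $u'$ of $u$ and a proper prefix $u''$ of $u$ such that
\[
w_n=a\,u'u^nu''\,b
\]
is a factor of $x$ for infinitely many $n$, and such that $u'u^nu''$ is a run of $w_n$ for all $n\ge1$.

Assume that $\Non(x)$ is context-free. We intersect it with the regular language $au'u^*u''b$ and apply Parikh's theorem. It follows that $\{n:w_n\in\Non(x)\}$ is ultimately periodic, and so is its complement. Hence $w_n\in\Fac(x)$ for all $n$ in an infinite arithmetic progression.

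For large $\ell$, at least $c\ell$ of these $n$ satisfy $0.6\,\ell\le|w_n|\le0.7\,\ell$, where $c>0$ is a constant. Choose an occurrence of each such $w_n$. These occurrences contain different runs, so only $O(1)$ of them start before position $\ell$. For each of the others and each $0\le j\le0.3\,\ell$, consider the factor of length $\ell$ that starts $j$ positions before the occurrence. It contains exactly one run of length at least $0.6\,\ell-2$, so it determines $n$ and $j$. Therefore $\Cx_x(\ell)\ge c'\ell^2$ for some $c'>0$ and all large $\ell$, a contradiction.
\end{proof}

Now let $x$ be as in Theorem~\ref{Th2}, and neither ultimately periodic nor power-free. By Lemma~\ref{le:powers} or (K5), $x$ contains all powers of some non-empty word. It also has a presentation: if $x$ is a fixed point of a growing morphism, take $y=x$, a power of this morphism for $\sigma$, and the identity for $\varphi$. So $\Cx_x(n)=O(n\log n)$ by (K1), and Lemma~\ref{le:notCF} shows that $\Non(x)$ is not context-free. \qed

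\end{document}
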